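\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\times}
\newcommand{\del}{\partial}
\newcommand{\ga}{\gamma}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{quest}{Question}

\title{Three disjoint Stein rational balls in $\CP^2$ need not satisfy the Markov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Markov rigidity of Hacking--Prokhorov and Evans--Smith fails in the smooth category, even for triples of Stein rational homology balls. Any two coprime odd Pell numbers $p,p'>1$ occur in a smooth embedding $B_{2,1}\sqcup B_{p,q}\sqcup B_{p',q'}\subset\CP^2$. These triples and the Markov triples are the only ones that arise from weighted projective planes and ribbon cobordisms.
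\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s:intro}

For coprime integers $p\geq 2$ and $q$, let $B_{p,q}$ be the Stein rational homology ball which smooths the singularity $\frac1{p^2}(1,pq-1)$. Its oriented boundary is $L(p^2,pq-1)$, and it depends only on $p$ and on $\pm q \bmod p$. All embeddings below preserve orientations. A solution of the Markov equation $p_1^2+p_2^2+p_3^2=3p_1p_2p_3$ gives a degeneration of $\CP^2$ to $\CP(p_1^2,p_2^2,p_3^2)$, and hence a symplectic embedding
\begin{equation}\label{e:markov}
B_{p_1,q_1}\sqcup B_{p_2,q_2}\sqcup B_{p_3,q_3}\subset\CP^2,\qquad p_kq_i\equiv\pm3p_j \bmod p_i,\quad \{i,j,k\}=\{1,2,3\}.
\end{equation}
No other triples come from algebraic degenerations, by Hacking and Prokhorov~\cite{HP}. Evans and Smith~\cite[Theorem~1.2]{ES} proved that the indices $p_i$ of any three disjoint symplectically embedded balls satisfy the Markov equation.

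For a single ball this rigidity is lost in the smooth category, as shown by Owens~\cite{Ow} and by Lisca and Parma~\cite{LP}. Both papers go on to consider disjoint unions. Their motivation is a conjecture of Koll\'ar~\cite{Ko}, which predicts that three is the largest possible number of balls. Infinite families of smoothly embedded triples were later found by Lisca and Parma~\cite{HD2} and by Golla and Owens~\cite{GO}. Apart from~\eqref{e:markov}, each of those families uses balls with the reversed, non-Stein orientation. This left room for a smooth version of the Hacking--Prokhorov theorem, saying that three disjoint Stein balls in $\CP^2$ are always as in~\eqref{e:markov}. We show that there is no such theorem.

Define integers $H_j$ and $P_j$, for $j\in\Z$, by
\[
(1+\sqrt2)^j=H_j+P_j\sqrt2 .
\]
The Pell number $P_j$ is odd exactly when $j$ is odd, and $P_1,P_3,P_5,P_7,\ldots=1,5,29,169,\ldots$. Moreover $\gcd(P_i,P_j)=P_{\gcd(i,j)}$. Given coprime odd integers $3\leq n<n'$, set $p=P_n$ and $p'=P_{n'}$, define $q$ and $q'$ by
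\begin{equation}\label{e:q}
p'q\equiv 2H_{n'-n}\bmod p,\qquad pq'\equiv 2H_{n'-n}\bmod p',
\end{equation}
and let
\[
\mathcal B(n,n'):=B_{2,1}\sqcup B_{p,q}\sqcup B_{p',q'} .
\]

\begin{thm}\label{t:main}
Let $3\leq n<n'$ be coprime odd integers. Then:
\begin{enumerate}
\item $\mathcal B(n,n')$ embeds smoothly in $\CP^2$, with $B_{2,1}$ the exterior of a smooth conic;
\item $\mathcal B(n,n')$ embeds symplectically in $\CP^2$ only when $n'=n+2$.
\end{enumerate}
\end{thm}

\begin{rmk}
The smallest non-Markov example is $\mathcal B(3,7)=B_{2,1}\sqcup B_{5,1}\sqcup B_{169,27}$. For each $n$ there are infinitely many admissible $n'$, so no nonzero polynomial vanishes on all the pairs $(p,p')$. In particular, the Markov equation cannot be repaired by allowing finitely many other equations of the same kind.
\end{rmk}

Our second result explains why the index $2$ and the Pell numbers appear. A rational homology cobordism from $Y_0$ to $Y_1$ is \emph{ribbon} if it is built on $Y_0\x[0,1]$ with $1$- and $2$-handles only. We call an embedding $B_1\sqcup B_2\sqcup B_3\subset\CP^2$ \emph{toric} if there are disjoint rational homology balls $W_i\supset B_i$ in $\CP^2$ such that:
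\begin{itemize}
\item the closure of $W_i\setminus B_i$ is a ribbon cobordism from $\del B_i$ to $\del W_i$;
\item the exterior of $W_1\sqcup W_2\sqcup W_3$ is orientation-preserving diffeomorphic to the exterior of the three coordinate points in some $\CP(a_1,a_2,a_3)$, with the $a_i$ pairwise coprime.
\end{itemize}
The embeddings~\eqref{e:markov} are toric, with $W_i$ a collar enlargement of $B_i$.

\begin{thm}\label{t:class}
Let $p_1,p_2,p_3\geq2$. Then $B_{p_1,q_1}\sqcup B_{p_2,q_2}\sqcup B_{p_3,q_3}$ has a toric embedding in $\CP^2$ if and only if it is one of the Markov triples~\eqref{e:markov} or one of the triples $\mathcal B(n,n')$.
\end{thm}

To prove Theorem~\ref{t:main} we attach handles to $S^1\x D^3$ along curves lying on parallel tori, and we slide them past one another. This method is due to Tange and Yamada~\cite{TY} and to Lisca and Parma~\cite{LP,HD2}. The new ingredient is a generalized handle which has $B_{2,1}$ in its interior and acts on the tori as the fourth power of a Dehn twist, with the handedness of a \emph{reversed} ball. Its attaching curve can be changed by slides while the Stein ball inside it stays the same. Such a handle exists because $\del B_{2,1}$ also bounds a chain of three spheres of square $+2$.

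The cobordisms from $L(4,1)$ which underlie this handle are known from work of Lisca~\cite{Li} and Huber~\cite{Hu}. Closely related rational balls, described by cabled curves, are used in~\cite{GO}. Golla and Owens also list computer-generated triples in homotopy $\CP^2$'s, and small members of our family may occur among them.

Theorem~\ref{t:class} falls short of classifying all smooth triples, because we cannot remove the toric hypothesis. We also do not address Koll\'ar's conjecture or~\cite[Question~1]{LP}. Our results suggest the following.

\begin{quest}
Is every smoothly embedded triple of Stein rational balls in $\CP^2$ a Markov triple or some $\mathcal B(n,n')$? In particular, must the Markov equation hold when all the $p_i$ are odd?
\end{quest}

Section~\ref{s:handles} introduces the generalized handles. Theorems~\ref{t:main} and~\ref{t:class} are proved in Sections~\ref{s:main} and~\ref{s:class}.

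\section{Weighted handles and slides}\label{s:handles}

Let $D^3$ be the unit ball. For $t\in(-1,1)$, let $T_t\subset S^1\x\del D^3$ be the product of $S^1$ with the circle at height $t$. We record an oriented essential simple closed curve on $T_t$ by its primitive homology class $\ga=(p,q)$. Here $p$ is the winding number around $S^1$, so $\mu=(0,1)$ bounds a disk on each side of $T_t$. We write $(p,q)\wedge(p',q')=pq'-qp'$, and we measure framings against the one induced by $T_t$.

A \emph{handle of weight $-1$} along $\ga$ is a $2$-handle with framing $-1$. For $p\geq2$, attaching such a handle to $S^1\x D^3$ along $(p,q)$ produces $B_{p,q}$; see~\cite{LM} or~\cite[\S2]{GO}.

To define the second kind of handle, let $U=S^1\x D^2$. Form $K$ from $U\x[0,1]$ by attaching $2$-handles $h_1,\ldots,h_4$ along four parallel copies of the core of $U\x\{1\}$, each with framing $+1$ relative to the product framing. Slide $h_1$ over $h_2$, then $h_2$ over $h_3$, then $h_3$ over $h_4$. Now $h_1,h_2,h_3$ are attached along a chain of $2$-framed unknots contained in a ball, and the last of these is a meridian of the attaching circle of $h_4$. So the interior of $K$ contains the linear plumbing $\Pi$ of three spheres of square $+2$, and
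\[
\del\Pi=L(4,1)=\del B_{2,1}
\]
as oriented manifolds. Let $K'$ be the result of replacing $\Pi\subset K$ by $B_{2,1}$. A \emph{handle of weight $4$} along $\ga$ is a copy of $K'$, attached by identifying $U\x\{0\}$ with a framed neighborhood of $\ga$.

Consider a triple
\[
\tau=\big((\ga_1)_{\delta_1},(\ga_2)_{\delta_2},(\ga_3)_{\delta_3}\big),\qquad \delta_i\in\{-1,4\}.
\]
Fix heights $t_1>t_2>t_3$. Let $X(\tau)$ be $S^1\x D^3$ together with a handle of weight $\delta_i$ along $\ga_i\subset T_{t_i}$, for each $i$. If $\del X(\tau)\cong S^1\x S^2$, we put $\widehat X(\tau)=X(\tau)\cup S^1\x D^3$. This manifold does not depend on the gluing~\cite{LaPo}. The orientation of a curve of weight $-1$ is immaterial.

\begin{prop}\label{p:slide}
Let $\tau$ be a triple as above.
\begin{enumerate}
\item The diffeomorphism type of $X(\tau)$ is unchanged when two consecutive entries are modified by the slide
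\begin{equation}\label{e:slide}
\big((\ga)_{\delta},(\ga_0)_{\delta_0}\big)\longmapsto\big((\ga_0)_{\delta_0},(\ga-\delta_0(\ga_0\wedge\ga)\ga_0)_{\delta}\big).
\end{equation}
The diffeomorphism respects the copy of $B_{2,1}$ in each handle of weight $4$.
\item Suppose that the weights are $(-1,-1,4)$ and that $\ga_i=(p_i,q_i)$ with $p_1,p_2\geq2$. Then $X(\tau)$ contains $B_{p_1,q_1}\sqcup B_{p_2,q_2}\sqcup B_{2,1}$, where $B_{2,1}$ is the copy inside the third handle.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Surgery with framing $\epsilon=\pm1$ on $\ga_0\subset T_t$ amounts to cutting along $T_t$ and regluing by a Dehn twist. With the orientation conventions of~\cite[\S3]{LP}, a class $v$ just above $T_t$ is identified with $v-\epsilon(\ga_0\wedge v)\ga_0$ just below; see also~\cite[Lemma~5.1]{TY}. The manifolds $K$ and $K'$ differ only in their interiors. Hence a handle of weight $4$ changes the boundary in the same way as four $+1$-framed handles along $\ga_0$ at nearby heights. For either weight the identification is therefore
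\begin{equation}\label{e:twist}
v\longmapsto v-\delta_0(\ga_0\wedge v)\ga_0 .
\end{equation}
Attach the handle along $\ga$ last. Before it is attached, the part of the boundary near the two heights is a product $T^2\x[0,1]$. We push the framed neighborhood of $\ga$ downwards through this product, past the height of $\ga_0$. The curve stays on a level torus, keeps the framing induced by that torus, and has its coordinates changed by~\eqref{e:twist}. This isotopy of the attaching map induces the required diffeomorphism. It can be taken to be the identity on the moving handle and outside a boundary collar of the rest.

(2) As in~\cite[Lemma~4.1]{HD2}, choose disjoint horizontal slabs $D_i\subset D^3$ around the heights $t_i$. Let $W_i$ be the union of $S^1\x D_i$ with the $i$-th handle. The $W_i$ are disjoint. Each slab is a $3$-ball, so $W_i\cong B_{p_i,q_i}$ for $i=1,2$. Finally, $W_3$ contains $B_{2,1}$.
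\end{proof}

\begin{lemma}\label{l:base}
Let $\tau=\big((1,0)_{-1},(1,2)_{-1},(0,\pm1)_4\big)$. Then $\del X(\tau)\cong S^1\x S^2$, and there is an orientation-preserving diffeomorphism $\widehat X(\tau)\cong\CP^2$ taking $B_{2,1}$ to the exterior of a smooth conic.
\end{lemma}

\begin{proof}
The first handle cancels the $1$-handle and leaves $D^4$. In $\del D^4$, the torus $T_{t_2}$ is a Heegaard torus. By~\eqref{e:twist}, the meridians of its upper and lower solid tori are $(1,1)$ and $(0,1)$. The curve $(1,2)$ meets each of them once, so it is unknotted. Its twist sends $(1,1)$ to $(0,-1)$. Hence surgery on it yields $S^1\x S^2$, and the first two handles give $S^2\x D^2$.

The third curve bounds a meridian disk in the lower solid torus. This disk misses the other two curves and induces the same framing as $T_{t_3}$. So $X(\tau)$ is the boundary sum of $S^2\x D^2$ with the manifold $N$ obtained by attaching $K'$ to $D^4$ along a $0$-framed unknot. We have $\del N=S^3$ and $\widehat X(\tau)\cong N\cup D^4$.

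If we use $K$ in place of $K'$, we get instead $\#^4\CP^2$, presented by the linear chain with framings $(2,2,2,1)$. In it, the exterior $E$ of $\Pi$ consists of $h_4$ and a $4$-handle. Turned upside down, $E$ is $D^4$ with one $2$-handle, attached along the meridian of the last component of the chain. Slam-dunks show that this meridian is the core of a solid torus in a genus one splitting of $S^3$, so it is an unknot. Thus $E$ is a disk bundle over $S^2$. It is positive definite and $|H_1(\del E)|=4$, so its Euler number is $+4$.

Therefore $\widehat X(\tau)=E\cup B_{2,1}$. The tubular neighborhood of a conic gives a decomposition of $\CP^2$ into the same two pieces. By~\cite{Bo}, every diffeomorphism of $L(4,1)$ is isotopic to the identity or to complex conjugation. Both extend over $E$, so the gluing does not matter.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

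The conjugate of $1+\sqrt2$ is $-(1+\sqrt2)^{-1}$. It follows that $H_{-j}=(-1)^jH_j$, that $P_{-j}=(-1)^{j+1}P_j$, and that
\begin{align}
2H_aH_b&=H_{a+b}+(-1)^bH_{a-b},\label{e:HH}\\
2P_aH_b&=P_{a+b}+(-1)^bP_{a-b},\label{e:PH}\\
4P_aP_b&=H_{a+b}-(-1)^bH_{a-b}.\label{e:PP}
\end{align}

Given a triple with weights $(-1,-1,4)$, write $\ga_i=(p_i,q_i)$ and $x_{ij}=\ga_i\wedge\ga_j$. For $n$ odd and $r\in\Z$, we say that the triple has \emph{type $(n,r)$} if
\begin{equation}\label{e:type}
\begin{aligned}
p_1&=P_n, & p_2&=P_{n+2r}, & p_3&=\tfrac12P_{2r},\\
x_{12}&=2H_{2r},\qquad & x_{13}&=H_{2r-n},\qquad & x_{23}&=-H_n .
\end{aligned}
\end{equation}
The two triples of Lemma~\ref{l:base} have types $(\mp1,0)$.

\begin{lemma}\label{l:moves}
A triple of type $(n,r)$ can be turned into a triple of any of the types $(n\pm2r,r)$ and $(n,r\pm n)$ by slides, inverse slides and reversals of curves of weight $-1$.
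\end{lemma}

\begin{proof}
We apply~\eqref{e:slide} to the first two entries and then reverse the new second curve. The result is $(\ga_2,\;x_{12}\ga_2-\ga_1,\;\ga_3)$. Using primes for the new data, \eqref{e:HH} and~\eqref{e:PH} give
\begin{align*}
p_1'&=P_{n+2r}, & x_{12}'&=x_{12}=2H_{2r},\\
p_2'&=2H_{2r}P_{n+2r}-P_n=P_{n+4r}, & x_{13}'&=x_{23}=H_{-n},\\
p_3'&=\tfrac12P_{2r}, & x_{23}'&=-2H_{2r}H_n-H_{2r-n}=-H_{n+2r}.
\end{align*}
This is type $(n+2r,r)$.

Next we apply~\eqref{e:slide} twice to the last two entries of the original triple. The weights return to their original order, and the curves become
\[
\ga_1'=\ga_1,\qquad \ga_2'=\ga_2+4x_{23}\ga_3,\qquad \ga_3'=\ga_3+x_{23}\ga_2' .
\]
So $p_1'=p_1$ and $x_{23}'=x_{23}=-H_n$. Since $n$ is odd, we also have
\begin{align*}
p_2'&=P_{n+2r}-2P_{2r}H_n=P_{2r-n}, & x_{12}'&=2H_{2r}-4H_{2r-n}H_n=2H_{2r-2n},\\
2p_3'&=P_{2r}-2P_{2r-n}H_n=P_{2r-2n}, & x_{13}'&=H_{2r-n}-2H_{2r-2n}H_n=H_{2r-3n}.
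\end{align*}
This is type $(n,r-n)$.

Each of the two operations acts on the six numbers in~\eqref{e:type} by an invertible polynomial map, and the computations hold for all odd $n$ and all $r$. Hence the inverse operations produce the types $(n-2r,r)$ and $(n,r+n)$.
\end{proof}

We now prove Part~(1) of the theorem. Put $r=(n'-n)/2$, so that $\gcd(n,r)=1$. The moves of Lemma~\ref{l:moves} keep $n$ odd and $\gcd(n,r)=1$. Suppose $r\neq0$. If $|n|>|r|$, one of the moves $n\mapsto n\pm2r$ decreases $|n|$. If $|n|\leq|r|$, one of the moves $r\mapsto r\pm n$ decreases $|r|$. So finitely many moves lead from $(n,r)$ to $(\pm1,0)$.

Run these moves backwards, starting from a triple of Lemma~\ref{l:base}. We obtain a triple $\tau$ of type $(n,r)$. By Proposition~\ref{p:slide}(1), we have $\widehat X(\tau)\cong\CP^2$ with $B_{2,1}$ the exterior of a conic. Since $p_1=p$ and $p_2=p'$, the equation for $x_{12}$ reads
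\[
pq_2-p'q_1=2H_{n'-n}.
\]
Comparing with~\eqref{e:q} gives $q_1\equiv-q\bmod p$ and $q_2\equiv q'\bmod p'$. Proposition~\ref{p:slide}(2) now provides the embedding of $\mathcal B(n,n')$.

For Part~(2), suppose that $\mathcal B(n,n')$ embeds symplectically. By~\cite[Theorem~1.2]{ES} we have $4+p^2+p'^2=6pp'$. Since $p'>p$ and $H_n^2=2p^2-1$, this gives
\[
p'=3p+2\sqrt{2p^2-1}=3P_n+2H_n=P_{n+2}.
\]
So $n'=n+2$. In that case $2H_{n'-n}=6$, and $\mathcal B(n,n')$ is one of the triples~\eqref{e:markov}. \qed

\begin{rmk}
For $\mathcal B(3,7)$ one can take $\tau=\big((5,-1)_{-1},(169,-27)_{-1},(6,-1)_4\big)$. The three twists~\eqref{e:twist} act on $\mu$ by
\[
(0,1)\mapsto(25,-4)\mapsto(-144,23)\mapsto(0,-1).
\]
This confirms directly that $\del X(\tau)\cong S^1\x S^2$.
\end{rmk}

\section{Proof of Theorem~\ref{t:class}}\label{s:class}

We first check that the embeddings constructed above are toric.

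\begin{lemma}\label{l:toric}
The embedding of $\mathcal B(n,n')$ from Section~\ref{s:main} is toric.
\end{lemma}

\begin{proof}
Take the submanifolds $W_i$ from the proof of Proposition~\ref{p:slide}(2). The first two are the balls $B_{p,q}$ and $B_{p',q'}$, up to collars. The description of $K$ shows that $W_3$ is obtained from $B_{2,1}$ by adding a $1$-handle and then the $2$-handle $h_4$. The latter runs $p_3\neq0$ times algebraically over the $1$-handle. So $W_3$ is a rational homology ball, and the cobordism from $\del B_{2,1}$ to $\del W_3$ is ribbon.

Removing the three slabs from $S^1\x D^3$ leaves four pieces. The torus $T^2$ acts on each of them, rotating $S^1$ and rotating $D^3$ about its vertical axis. In $\del X(\tau)$, consecutive pieces are separated by a layer $T^2\x[0,1]$ contained in some $\del W_i$. Reparametrize the action on each piece using the twists~\eqref{e:twist} of the handles above it. The actions then extend across the three layers. The resulting action on $\del X(\tau)\cong S^1\x S^2$ extends over the last copy of $S^1\x D^3$.

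In this way the exterior $M$ of $W_1\sqcup W_2\sqcup W_3$ acquires an effective $T^2$-action whose orbit space is a hexagon. Three alternate sides come from the $\del W_i$. The other three sides have circle stabilizers, and the action is free elsewhere. The two stabilizers adjacent to $\del W_i$ correspond to $\mu$ and its image under the $i$-th twist, so their determinant is $\pm\delta_ip_i^2$. The three determinants $P_n^2$, $P_{n'}^2$, $P_{n'-n}^2$ are pairwise coprime. Hence, up to signs, the stabilizers are the rays of the fan of $\CP(P_n^2,P_{n'}^2,P_{n'-n}^2)$. These orbit data determine $M$ up to equivariant diffeomorphism~\cite{OR}. The orientations agree because $M$ is positive definite.
\end{proof}

For the converse we need an arithmetic lemma. Let $\mathcal S$ be the set of triples $(y,z,m)$ of positive integers such that $y$, $z$, $2m$ are pairwise coprime and
\begin{equation}\label{e:S}
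Q:=\frac{y^2+z^2+4m^2}{yz}\in\Z,\qquad m^*:=\frac{|z^2-y^2|}{4m}\in\Z,\qquad \gcd(m,m^*)=1 .
\end{equation}

\begin{lemma}\label{l:descent}
Every element of $\mathcal S$ has the form $\big(P_n,P_{n'},\tfrac12|P_{n'-n}|\big)$ for some distinct, coprime, odd $n,n'\in\Z$. For such an element, $Q=2H_{n'-n}$.
\end{lemma}

\begin{proof}
The set $\mathcal S$ is symmetric in $y$ and $z$. We describe two further involutions.

The first replaces $z$ by $z^*=(y^2+4m^2)/z=Qy-z$. This is a positive integer coprime to $y$ and to $2m$, and $Q$ is unchanged. Moreover
\[
z^2(z^{*2}-y^2)=-y^2(z^2-y^2)+8m^2(y^2+2m^2).
\]
Since $y$ and $z$ are coprime to $2m$, it follows that $(z^{*2}-y^2)/4m$ is an integer coprime to $m$. So $(y,z^*,m)\in\mathcal S$.

The second is defined when $y\neq z$, and it replaces $m$ by $m^*$. The equation $4mm^*=|z^2-y^2|$ shows that $m^*$ is coprime to $y$ and $z$. Modulo $y$ we have $4m^2\equiv-z^2$ and $16m^2m^{*2}\equiv z^4$, so $4m^{*2}\equiv-z^2$. The same holds with $y$ and $z$ exchanged. So $(y,z,m^*)\in\mathcal S$.

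Now let $(y,z,m)\in\mathcal S$ with $y\leq z$. If $y=z$, then $y=z=1$ and $m^*=0$, which forces $m=1$. Suppose $y<z$. We cannot have $m^*=m$, since then $m=1$ and $z^2-y^2=4$. If $m^*<m$, the second involution decreases $m$. If $m^*>m$, then $z^2>y^2+4m^2$, and the first involution decreases $z$. Hence every element of $\mathcal S$ is connected to $(1,1,1)$ by the involutions and the symmetry.

The triple $(1,1,1)$ has the stated form, with $(n,n')=(-1,1)$. For odd $n$ and $n'$, identities~\eqref{e:HH} and~\eqref{e:PP} give
\[
P_n^2+P_{n'}^2+P_{n'-n}^2=2H_{n'-n}P_nP_{n'},\qquad P_{n'}^2-P_n^2=P_{n'+n}P_{n'-n}.
\]
The first equation shows that $Q=2H_{n'-n}$. By~\eqref{e:PH}, the first involution then replaces $(n,n')$ by $(n,2n-n')$. By the second equation, the second involution replaces $(n,n')$ by $(-n,n')$. Both preserve the stated form.
\end{proof}

We also use the following theorem of Huber~\cite{Hu}. Suppose that there is a ribbon cobordism from a lens space $Y_0\neq S^3$ to a lens space $Y_1$. Then either $Y_0\cong Y_1$ or, after possibly reversing both orientations,
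\[
Y_0\cong L(d,1)\quad\text{and}\quad Y_1\cong L(dm^2,dmk+1),\qquad d\geq2,\quad m>k>0,\quad\gcd(m,k)=1 .
\]
For $p\geq2$, the lens space $L(p^2,pq-1)$ is never $-L(d,1)$, and it is $L(d,1)$ only when $p=2$.

Now take a toric embedding of $B_{p_1,q_1}\sqcup B_{p_2,q_2}\sqcup B_{p_3,q_3}$. Each $\del W_i$ is the link of a coordinate point in a weighted projective plane, so after relabeling it is $L(a_i,a_ja_k^{-1})$. By Huber's theorem, either $\del W_i\cong\del B_{p_i,q_i}$, or else $p_i=2$ and $\del W_i\cong L(4m^2,4mk+1)$. The $a_i$ are pairwise coprime, so the second alternative occurs at most once. In the first alternative, the classification of oriented lens spaces gives
\begin{equation}\label{e:wahl}
a_i=p_i^2\qquad\text{and}\qquad a_j+a_k\equiv\pm p_iq_ia_k\bmod p_i^2 .
\end{equation}

Suppose that~\eqref{e:wahl} holds for all $i$. Then $p_1^2+p_2^2+p_3^2=\kappa p_1p_2p_3$ for some integer $\kappa$. It is classical that $\kappa\in\{1,3\}$, and that $\kappa=1$ forces every $p_i$ to be divisible by $3$; see~\cite{Ai}. So $\kappa=3$, and~\eqref{e:wahl} becomes $p_kq_i\equiv\pm3p_j\bmod p_i$. The triple is then as in~\eqref{e:markov}.

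Otherwise we may assume that $p_3=2$ and $(a_1,a_2,a_3)=(y^2,z^2,4m^2)$, where $y=p_1$ and $z=p_2$. By~\eqref{e:wahl}, both $y$ and $z$ divide $y^2+z^2+4m^2$. The description of $\del W_3$ gives
\[
z^2\equiv y^2(1\pm4mk)\bmod 4m^2 .
\]
So $m^*$ is an integer congruent to $\pm ky^2$ modulo $m$, and $(y,z,m)\in\mathcal S$. By Lemma~\ref{l:descent}, we have $y=P_n$, $z=P_{n'}$ and $Q=2H_{n'-n}$ for coprime odd $n,n'$. Substituting $z^2+4m^2=Qyz-y^2$ and $y^2+4m^2=Qyz-z^2$ into~\eqref{e:wahl} gives
\[
zq_1\equiv\pm2H_{n'-n}\bmod y,\qquad yq_2\equiv\pm2H_{n'-n}\bmod z .
\]
By~\eqref{e:PP} we have $H_{n'+n}+H_{n'-n}=4yz$, so these congruences are unaffected by changing the sign of $n$ or of $n'$. Since $y,z\geq2$, we may therefore assume $3\leq n<n'$, exchanging $y$ and $z$ if necessary. Comparing with~\eqref{e:q}, we see that the triple is $\mathcal B(n,n')$. Together with Lemma~\ref{l:toric}, this proves Theorem~\ref{t:class}. \qed

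\end{document}
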